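# The Critical Bias in Random Coin Tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden renewal process with renewal probabilities $u_n$ selects the times at which a fair coin is replaced by a coin with bias $\theta$. Let $\mu_\theta$ be the law of the tosses. Levin, Pemantle and Peres showed that if $u_n\asymp n^{-\gamma}$ with $1/2<\gamma<1$, then a large bias can make $\mu_\theta$ singular to $\mu_0$. We characterize the critical bias $\theta_c$ exactly, by a moment of order $1/\gamma$, and extend the characterization to arbitrary renewal sequences. We also answer their three open questions. The bias can be reconstructed whenever $\mu_\theta\perp\mu_0$. For power laws, $\mu_{\theta_c}\perp\mu_0$ if and only if $\theta_c$ equals the second moment threshold, and this is also exactly when their quenched criterion is sharp. Both alternatives occur among the sequences $u_n=(n+1)^{-\gamma}$.

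## 1. Introduction.

Let $\{\Delta_n\}_{n\ge0}$ be the indicators of a recurrent renewal process with $\Delta_0=1$, and let $u_n=\mathbf P[\Delta_n=1]$. Given $\Delta$, let $X_1,X_2,\ldots$ be independent $\{-1,1\}$-valued variables with means $\theta\Delta_n$. Write $\mu_\theta$ for the law of $X=\{X_n\}$. By symmetry we take $0\le\theta\le1$, except in Theorem 1.2. Put
$$\theta_s=\Big(\sum_{n\ge1}u_n^2\Big)^{-1/2},\qquad \theta_c=\sup\{\theta\le1:\mu_\theta\ll\mu_0\}.$$
The model is due to Harris and Keane, who proved the following.

**Theorem A** ([HK]). *If $\sum u_n^2=\infty$, then $\mu_\theta\perp\mu_0$ for all $\theta>0$. If $\theta<\theta_s$, then $\mu_\theta\ll\mu_0$.*

Levin, Pemantle and Peres discovered that a phase transition, $0<\theta_c<1$, is possible.

**Theorem B** ([LPP]).

(i) *If $u_n\asymp n^{-\gamma}$ with $1/2<\gamma<1$, and $(1+\theta)\max_{i\ge1}u_i>2^\gamma$, then $\mu_\theta\perp\mu_0$ and $\theta$ can be reconstructed from $X$.*

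(ii) *If $\sum u_n^2=\infty$, there is a Borel function of $X$ that equals $\theta$ $\mu_\theta$-a.s., for every $\theta\in[-1,1]$.*

(iii) *If $u_n=O(n^{-1})$, then $\mu_\theta\ll\mu_0$ for all $\theta$.*

Part (i) is their main theorem. It rests on long runs of heads, as does its refinement [LPP, Theorem 5.1]. For (iii) they showed that $\mathbf E[(1+\theta^2)^J\mid\Delta]<\infty$ implies $\mu_\theta\ll\mu_0$, where $J=\sum_{n\ge1}\Delta_n\Delta_n'$ and $\Delta'$ is an independent copy of $\Delta$. They left three questions.

1. If $\mathbf E[r^J\mid\Delta]=\infty$ for some $r<1+\theta^2$, must $\mu_\theta$ be singular to $\mu_0$?
2. If $\mu_{\theta_1}$ is singular to $\mu_0$, is it singular to every other $\mu_{\theta_2}$?
3. When $0<\theta_c<1$, is $\mu_{\theta_c}$ singular to $\mu_0$?

Our description of $\theta_c$ uses two quantities:
$$\kappa=\inf\Big\{q:\sum_n u_n^q<\infty\Big\},\qquad Z_n(x)=\mathbf E\Big[\Delta_n\prod_{k=1}^n(1+\theta x_k\Delta_k)\Big].$$
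If $\sum u_n^2<\infty$ then $1\le\kappa\le2$, and in the setting of Theorem B(i), $\kappa=1/\gamma$. Let $\mathbf E_0$ denote expectation under $\mu_0$, and consider the condition
$$\mathbf E_0Z_n^q\le1\quad\text{for all }n.\tag{$\mathrm M_q$}$$
The measures $\mu_\theta$ and $\mu_0$ are always either singular or equivalent. We write $\mu_\theta\sim\mu_0$ in the second case.

**Theorem 1.1.** *Suppose that $\sum u_n^2<\infty$.*

(i) *Let $\kappa>1$. For $\theta\ne\theta_s$, we have $\mu_\theta\sim\mu_0$ if and only if $(\mathrm M_\kappa)$ holds. The critical bias $\theta_c$ is the largest $\theta\in[0,1]$ satisfying $(\mathrm M_\kappa)$, and*
$$\theta_s\wedge1\le\theta_c\le\frac{\theta_s}{\sqrt{\kappa-1}}.\tag{1.1}$$

(ii) *Let $\kappa=1$. For $\theta\ne\theta_s$, we have $\mu_\theta\sim\mu_0$ if and only if $(\mathrm M_q)$ holds for some $q>1$.*

No regularity of $\{u_n\}$ is assumed. Jensen's inequality gives
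$$\mathbf E_0Z_i^\kappa\ge \tfrac12u_i^\kappa\big((1+\theta)^\kappa+(1-\theta)^\kappa\big),$$
and dropping the second summand yields the singularity statement in Theorem B(i). By (1.1), a power law has a phase transition as soon as $\sum_{n\ge1}u_n^2>\gamma/(1-\gamma)$, whatever the value of $\max_{i\ge1} u_i$.

Reconstruction is possible on the whole singular range, so Question 2 has a positive answer.

**Theorem 1.2.** *For every recurrent renewal process there is a Borel function $g$ with the following property. For each $\theta\in[-1,1]$, $\mu_\theta$-a.s., $g(X)=\theta$ if $\mu_\theta\perp\mu_0$, and $g(X)=0$ otherwise.*

The next two theorems answer Questions 1 and 3.

**Theorem 1.3.** *Suppose that $0<\theta_c<1$.*

(i) *If $\kappa=1$, then $\mu_{\theta_c}\perp\mu_0$.*

(ii) *If $1<\kappa<2$, the following are equivalent:*

- (a) $\theta_c>\theta_s$;
- (b) $\mu_{\theta_c}\sim\mu_0$;
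- (c) $\mathbf E[r^J\mid\Delta]=\infty$ *a.s. for some* $1<r<1+\theta_c^2$.

*When they hold, $d\mu_{\theta_c}/d\mu_0$ is in $L^q(\mu_0)$ if and only if $q<\kappa$.*

(iii) *If $\kappa=2$, then $\theta_c=\theta_s$, and both $\mu_{\theta_c}\perp\mu_0$ and $\mu_{\theta_c}\sim\mu_0$ occur.*

**Theorem 1.4.** *Suppose that $\sum u_n^2<\infty$.*

(i) *If, for $n\ge0$, the sequence $(n+1)^{1/2}u_n$ is nonincreasing and $(n+1)^{0.525}u_n$ is nondecreasing, then $\theta_c=\theta_s<1$ and $\mu_{\theta_c}\perp\mu_0$.*

(ii) *If $u_n=O(n^{-\gamma})$ for some $\gamma>2/3$, and $\theta_s<1$, then $\theta_c>\theta_s$.*

Since $(\mathrm M_2)$ always holds at $\theta_s$, part (i) shows that the exception $\theta\neq\theta_s$ in Theorem 1.1 is needed.

By Kaluza's theorem [Ka], every bounded log-convex sequence with $u_0=1$ is a renewal sequence. The table gives our conclusions for $u_n=(n+1)^{-\gamma}$, to which Theorem B(i) never applies. In the last row, $\theta_c<1$ follows from (1.1) and the bound $\zeta(s)>\frac1{s-1}+\frac12$.

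| exponent | critical bias | at the critical bias |
|---|---|---|
| $1/2<\gamma\le0.525$ | $\theta_c=\theta_s=(\zeta(2\gamma)-1)^{-1/2}$ | $\mu_{\theta_c}\perp\mu_0$ |
| $2/3<\gamma\le0.68$ | $\theta_s<\theta_c<1$ | $\mu_{\theta_c}\sim\mu_0$ |

We know of no earlier improvement of the bounds on $\theta_c$ in [LPP]. Confidence intervals for $\theta$ are studied in [MP]. The likelihood ratio of our model is the partition function of a disordered pinning model at its annealed critical point. Lacoin [La] used this martingale to study pinning, and Cheliotis and den Hollander [CH] gave a variational formula for the critical curve of the pinning free energy.

The closest work concerns directed polymers in $\mathbb Z^d$. There Junk [J1, J2, J3] and Junk and Lacoin [JL1, JL2, JL3] proved that, for simple random walk in $d\ge3$, the partition function is uniformly integrable at the critical point, with tail exponent $1+2/d$. See [JL4] for recent developments. Theorem 1.1 and the implication (a)$\Rightarrow$(b) are renewal counterparts of these results, and we indicate below where we borrow their ideas. The equality $\theta_c=\theta_s$ for $\kappa=2$ has a counterpart in [JL2].

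For general walks, [JL3, Proposition 2.3] shows that the critical point exceeds the second moment threshold when the first meeting time of two walks has tail exponent above $1/2$. Remark 2.4 there predicts the same for every positive exponent. Here that exponent is $2\gamma-1$. So Theorem 1.4(ii) parallels their proposition, while Theorem 1.4(i) shows that the renewal analogue of their prediction is false.

Section 2 fixes notation, and Section 3 proves Theorem 1.2. The two halves of Theorem 1.1 occupy Sections 4 and 5. Parts (i) and (ii) of Theorem 1.3 are proved in Sections 6 and 7, and Theorem 1.4 in Sections 8 and 9. Section 10 contains examples, including those for Theorem 1.3(iii), and Section 11 lists what remains open.

## 2. Definitions.

Unless stated otherwise, we assume $\sum u_n^2<\infty$ and $\theta>0$. Let $T$ be an inter-arrival time and $f_n=\mathbf P[T=n]$. Since $u_n\to0$, infinitely many $f_n$ are positive. Let $\mathbf Q_\theta$ be the joint law of $(X,\Delta)$, let $\mathcal G_n=\sigma(X_1,\ldots,X_n)$, and let $\Theta_n$ be the shift by $n$. Put $\xi_n=1+\theta X_n$ and
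$$\rho_n(x)=\mathbf E\prod_{k=1}^n(1+\theta x_k\Delta_k),\qquad Y_n(x)=\mathbf E\Big[\Delta_n\prod_{k=1}^{n-1}(1+\theta x_k\Delta_k)\Big].$$
Then $\rho_0=Z_0=1$, $Z_n=\xi_nY_n\le\rho_n$, $Y_n\le\rho_{n-1}$, and $0<\rho_n\le2\rho_{n-1}$.

The $\mu_0$-martingale $\rho_n$ is the density of $\mu_\theta$ on $\mathcal G_n$. Write $\rho$ for its limit, and put $\rho^*=\sup_n\rho_n$ and $Y^*=\sup_nY_n$. The absolutely continuous part of $\mu_\theta$ is $\rho\,d\mu_0$, and the singular part is carried by $\{\rho^*=\infty\}$. Thus $\mu_\theta\ll\mu_0$ exactly when $\{\rho_n\}$ is uniformly integrable. For $t\ge1$ let $\tau_t=\inf\{n:\rho_n>t\}$, so that $\rho_{\tau_t}\le2t$ when $\tau_t<\infty$.

For $S=\{s_1<\cdots<s_j\}$ put $X_S=\prod_{i\in S}X_i$ and $u(S)=\prod_i u_{s_i-s_{i-1}}$, where $s_0=0$. Expanding the products gives
$$\rho_n=\sum_{S\subset[1,n]}\theta^{|S|}u(S)X_S=1+\theta\sum_{k=1}^nX_kY_k,\qquad Y_n=u_n+\theta\sum_{k=1}^{n-1}u_{n-k}X_kY_k.\tag{2.1}$$
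In particular,
$$\sup_n\mathbf E_0\rho_n^2=\mathbf E(1+\theta^2)^J=\sum_{k\ge0}(\theta/\theta_s)^{2k}.\tag{2.2}$$

Requiring a renewal at time $n$ shows that
$$Z_{n+m}\ge Z_n\cdot(Z_m\circ\Theta_n).\tag{2.3}$$
Hence $\mathbf E_0Z_n^q$ is supermultiplicative, and
$$(\mathrm M_q)\text{ holds whenever }\mathbf E_0\rho_n^q\text{ grows subexponentially.}\tag{2.4}$$
Condition $(\mathrm M_q)$ is closed in $\theta$ and implies $(\mathrm M_p)$ for $1\le p<q$. By (2.2) and (2.4), $(\mathrm M_2)$ holds for $\theta\le\theta_s$.

We will also split according to the first renewal $j$ after time $n$. Let $A_n(j)=\sum_{i=0}^nZ_if_{j-i}$ for $j>n$. Let $V_{j,m}=\xi_j\cdot(\rho_{m-j}\circ\Theta_j)$ for $m\ge j$, and $V_{j,m}=1$ for $m<j$. For $m\ge n$,
$$\rho_m=\sum_{j>n}A_n(j)V_{j,m},\qquad\sum_{j>n}A_n(j)=\rho_n,\qquad A_n(j)\le Y_j,\qquad A_n(n+1)=Y_{n+1}.\tag{2.5}$$
Each $V_{j,m}$ is a martingale in $m$, with limit $V_j=\xi_j\cdot(\rho\circ\Theta_j)$.

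Finally, let $\mathcal K_r$ be the Markov kernel that independently keeps each toss with probability $r$, and otherwise replaces it by a fair toss. Then $\mu_\theta\mathcal K_r=\mu_{r\theta}$. Consequently $\{\theta\in[0,1]:\mu_\theta\ll\mu_0\}$ is an interval.

## 3. A Zero-One Law and Reconstruction of the Bias.

**Lemma 3.1.** *Suppose that $\mu_\theta\ll\mu_0$. For each $\epsilon>0$ there is $\delta>0$ such that $\mathbf E_0|\sum_ja_j(V_j-1)|\le\epsilon$ whenever $0\le a_j\le\delta$ and $\sum_j a_j\le2$.*

*Proof.* Replacing each $V_j$ by $V_{j,j+K}$ changes the expectation by at most $2\mathbf E_0|\rho-\rho_K|$, which is small for large $K$. The new variables have mean one, are bounded by $2^{K+1}$, and are independent at distances greater than $K$. The new sum therefore has mean zero and variance at most $2\delta(2K+1)4^{K+1}$. $\square$

For $\theta<1$ the next fact is [LPP, Proposition 3.2]. The proof below also covers $\theta=1$.

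**Proposition 3.2.** *Either $\mu_\theta\perp\mu_0$ or $\mu_\theta\sim\mu_0$.*

*Proof.* In the first sum in (2.5), the terms with $j>K$ have conditional mean $\sum_{j>K}A_n(j)$ given $\mathcal G_n$, for every $m\ge n$. Applying Fatou's lemma to this remainder, we may let $m\to\infty$ to get $\rho=\sum_{j>n}A_n(j)V_j$. With $c=\mathbf E_0\rho$, this gives $\mathbf E_0[\rho\mid\mathcal G_n]=c\rho_n$. Hence $\rho=c\rho$, and $c\in\{0,1\}$.

If $c=0$, the measures are singular. If $c=1$, then $\mu_\theta\ll\mu_0$. On $\{\rho=0\}$ we have $V_j=0$ whenever $f_j>0$. Lemma 3.1, with $a_j=1/K$ at $K$ such indices and $K\to\infty$, shows that $\mu_0[\rho=0]=0$. $\square$

*Proof of Theorem 1.2.* By Theorem B(ii) we may assume $\sum u_n^2<\infty$, so that $\theta_c>0$. The estimator measures how much noise must be added to $X$ to destroy singularity.

Let $\mathcal A$ be the event that $\rho^*$, computed with bias $b$, is infinite for some $b$ in the countable set $(\mathbb Q\cap[0,1])\cup\{\theta_c\}$. This event is increasing in $X$, and $\mu_0(\mathcal A)=0$. The measures $\mu_\theta$ increase stochastically with $\theta\in[-1,1]$.

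If $\theta>0$ and $\mu_\theta\perp\mu_0$, then the countable set contains some $b\le\theta$ with $\mu_b\perp\mu_0$. So $\mu_\theta(\mathcal A)\ge\mu_b(\mathcal A)=1$. For all other $\theta\in[-1,1]$ we have $\mu_\theta(\mathcal A)=0$, by absolute continuity or by stochastic domination.

Since $\int\mathcal K_r(x,\mathcal A)\,d\mu_\theta(x)=\mu_{r\theta}(\mathcal A)\in\{0,1\}$, we have $\mathcal K_r(X,\mathcal A)=\mu_{r\theta}(\mathcal A)$ $\mu_\theta$-a.s. With $\sup\emptyset=0$, define
$$g_+(x)=\sup\{\theta_c/r:\ r\in\mathbb Q\cap(0,1],\ \mathcal K_r(x,\mathcal A)=1\}.$$
Suppose $\theta>0$ and $\mu_\theta\perp\mu_0$. Almost surely, the admissible $r$ include $1$ and every rational in $(\theta_c/\theta,1]$, and none is below $\theta_c/\theta$. Thus $g_+(X)=\theta$. For all other $\theta$, $g_+(X)=0$ a.s. Take $g(x)=g_+(x)-g_+(-x)$. $\square$

## 4. Singularity from Rare Stretches.

In place of the runs of heads in [LPP], we search for stretches that are typical for a tilted law. Such rare stretch arguments are familiar for disordered polymers; see [BG]. The first lemma says where to search.

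**Lemma 4.1.** *Let $1<q<\kappa$. For infinitely many $N$ there is a set $B_N$ of $N$ times, each with $u_n\ge N^{-1/q}$, such that the following holds along these $N$.*

*Let $\eta>0$, and let $H_N$ be an event determined by $(X_i,\Delta_i)_{1\le i\le\ell_N}$, where $\ell_N=O(\log N)$ and $\mathbf Q_\theta[H_N]\ge N^{\eta+1/q-1}$. Then with $\mathbf Q_\theta$-probability at least $1/8-o(1)$, some $n\in B_N$ has $\Delta_n=1$ and $\Theta_n(X,\Delta)\in H_N$.*

*Proof.* Let $B_N$ index the $N$ largest terms of $\{u_n\}_{n\ge0}$. The smallest of these is at least $N^{-1/q}$ for infinitely many $N$, since otherwise $\kappa\le q$. For such $N$, the variable $R=\sum_{n\in B_N}\Delta_n$ has mean at least $N^{1-1/q}$. By the choice of $B_N$,
$$\mathbf ER^2\le2\sum_{i\in B_N}u_i\sum_{j\in B_N,\,j\ge i}u_{j-i}\le2(\mathbf ER)^2.$$
The Paley–Zygmund inequality gives $\mathbf P[R\ge\mathbf ER/2]\ge1/8$.

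Test for $H_N$ at the first renewal in $B_N$, then at the first renewal in $B_N$ at least $\ell_N$ steps later, and so on. Given the past, each test that is made succeeds with probability $\mathbf Q_\theta[H_N]$. If $R\ge\mathbf ER/2$, at least $k=\lfloor N^{1-1/q}/(2\ell_N)\rfloor$ tests are made. The probability that $k$ tests are made and all fail is at most $(1-\mathbf Q_\theta[H_N])^k$, which tends to zero. $\square$

**Lemma 4.2.** *Let $W_1,W_2,\ldots$ be i.i.d., nonnegative and nonconstant, with finitely many values. Suppose that $W_1^s$ has mean $m>1$, where $s>0$. Then there are $D>0$, $h>D/s$, and events $G_k\in\sigma(W_1,\ldots,W_k)$ of probability $e^{-kD+o(k)}$ on which $W_1\cdots W_k=e^{kh+o(k)}$ uniformly.*

*Proof.* Tilt the law of each $W_i$ by $W_i^s/m$, and let $h$ be the tilted mean of $\log W_i$. The event $G_k=\{|\sum_{i\le k}\log W_i-kh|\le k^{2/3}\}$ has tilted probability tending to one. Its original probability is therefore $e^{-kD+o(k)}$, where $D=sh-\log m<sh$. This $D$ is the relative entropy of the tilted law, so it is positive. $\square$

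**Proposition 4.3.** *If $\kappa>1$ and $(\mathrm M_\kappa)$ fails, then $\mu_\theta\perp\mu_0$.*

*Proof.* By continuity, $\mathbf E_0Z_\ell^q>1$ for some $\ell$ and some $q\in(1,\kappa)$. Since $\mathbf E_0Z_\ell=u_\ell\le1$, the variable $Z_\ell$ is nonconstant. Apply Lemma 4.2 under $\mu_0$, with $W_i=Z_\ell\circ\Theta_{(i-1)\ell}$ and $s=q$.

Choose $\epsilon>0$ with $(1+\epsilon)(h/D-1)>1/q-1$, and let $k=\lceil(1+\epsilon)D^{-1}\log N\rceil$. By (2.3), $\rho_{k\ell}\ge W_1\cdots W_k$. Therefore
$$\mu_0(G_k)=N^{-1-\epsilon+o(1)},\qquad\mu_\theta(G_k)\ge N^{(1+\epsilon)(h/D-1)+o(1)}.$$
The event that $\Theta_nX\in G_k$ for some $n\in B_N$ has $\mu_0$-probability tending to zero. By Lemma 4.1, its $\mu_\theta$-probability is at least $1/8-o(1)$. So absolute continuity fails, and Proposition 3.2 applies. $\square$

The same argument applies to the quenched generating function. For $r>1$ let
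$$J_n=\sum_{k=1}^n\Delta_k\Delta_k',\qquad\bar Z_n(r)=\Delta_n\,\mathbf E[\Delta_n'r^{J_n}\mid\Delta].$$

**Proposition 4.4.** *If $\kappa>1$ and $\mathbf E\bar Z_\ell(r)^{\kappa-1}>1$ for some $\ell$, then $\mathbf E[r_1^J\mid\Delta]=\infty$ a.s. for some $r_1\in(1,r)$.*

*Proof.* Choose $r_1\in(1,r)$ and $q\in(1,\kappa)$ with $\mathbf E\bar Z_\ell(r_1)^{q-1}>1$. The variable $\bar Z_\ell(r_1)$ vanishes when $\Delta_\ell=0$, so it is nonconstant. The variables $W_i=\bar Z_\ell(r_1)\circ\Theta_{(i-1)\ell}$ have the law of an i.i.d. sequence up to their first zero. None of them vanishes on $G_k$, so Lemma 4.2 applies with $s=q-1$.

Choose $\epsilon>0$ with $(1-\epsilon)sh>D$, and let $k=\lfloor(1-\epsilon)(s/q)D^{-1}\log N\rfloor$. By Lemma 4.1, with probability at least $1/8-o(1)$ the event $G_k$ occurs after a renewal at some $n\in B_N$. Forcing $\Delta'$ to renew at $n,n+\ell,\ldots,n+k\ell$ then gives
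$$\mathbf E[r_1^J\mid\Delta]\ge u_ne^{kh+o(k)}\ge N^{((1-\epsilon)sh/D-1)/q+o(1)}\longrightarrow\infty.$$
So the left side is infinite with probability at least $1/8$. This event is invariant under finite permutations of the inter-arrival times, and the Hewitt–Savage law finishes the proof. $\square$

## 5. Absolute Continuity from the Moment Condition.

We must pass from the pinned quantities $Z_n$ to the martingale $\rho_n$. The concatenation in the next proof, and the idea that a supercritical second moment makes this passage possible, come from [JL1, JL3].

**Lemma 5.1.** *If $(\mathrm M_q)$ holds, then $\mu_0[Y^*>t]\le2t^{-q}$ for all $t>0$.*

*Proof.* Let $p=\mu_0[\max_{1\le n\le L}Z_n>t]$. Restart at the first $n\ge1$ with $Z_n>t$, and repeat. By (2.3) and Markov's inequality,
$$p^k\le\mu_0\Big[\max_{1\le n\le kL}Z_n>t^k\Big]\le kL\,t^{-kq}.$$
Thus $p\le t^{-q}$ for every $L$. At the first $n$ with $Y_n>t$, we have $X_n=1$, and hence $Z_n>t$, with conditional probability $1/2$. $\square$

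**Proposition 5.2.** *If $\theta>\theta_s$ and $(\mathrm M_q)$ holds for some $q\in(1,2)$, then $\mu_0[\rho^*>t]=O(t^{-q})$. In particular, $\mu_\theta\ll\mu_0$.*

*Proof.* Choose $L$ with $\lambda=\theta^2\sum_{m=1}^Lu_m^2>1$. Let $\tau=\tau_t\wedge N$. For $k\le0$, set $Y_k=0$ and let $\mathcal G_k$ be trivial.

By (2.1), $Y_n$ is the sum of a $\mathcal G_{n-L-1}$-measurable variable and the martingale differences $\theta u_mX_{n-m}Y_{n-m}$, $1\le m\le L$. The event $\{\tau\ge n-L\}$ lies in $\mathcal G_{n-L-1}$. By orthogonality,
$$\mathbf E_0[Y_n^2;\tau\ge n-L]\ge\theta^2\sum_{m=1}^Lu_m^2\,\mathbf E_0[Y_{n-m}^2;\tau\ge n-L]\ge\theta^2\sum_{m=1}^Lu_m^2\,\mathbf E_0[Y_{n-m}^2;\tau\ge n-m].$$
Summing over $n$ gives $\mathbf E_0\sum_{n\le\tau+L}Y_n^2\ge\lambda\,\mathbf E_0\sum_{n\le\tau}Y_n^2$. For $n\le\tau+L$ we have $Y_n\le\rho_{n-1}\le2^Lt$. Hence, by Lemma 5.1,
$$(\lambda-1)\,\mathbf E_0\sum_{n\le\tau}Y_n^2\le\mathbf E_0\sum_{\tau<n\le\tau+L}Y_n^2\le L\,\mathbf E_0(Y^*\wedge2^Lt)^2\le Ct^{2-q},$$
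with $C$ independent of $t$ and $N$. Finally,
$$t^2\mu_0[\tau_t\le N]\le\mathbf E_0\rho_\tau^2=1+\theta^2\,\mathbf E_0\sum_{n\le\tau}Y_n^2.$$
Let $N\to\infty$. $\square$

The proof of the following lemma is Junk's [J1].

**Lemma 5.3.** *If $\mu_\theta\ll\mu_0$ and $\rho\in L^p(\mu_0)$, where $p\ge1$, then $\rho\in L^q(\mu_0)$ for some $q>p$.*

*Proof.* By (2.5) and Jensen's inequality, $\mathbf E_0[\rho_m^q\mid\mathcal G_n]\le2^q\rho_n^q\,\mathbf E_0\rho_m^q$ for $n\le m$. Therefore
$$\mathbf E_0\rho_m^q\le t^q+2^q\,\mathbf E_0[\rho_{\tau_t}^q;\tau_t<\infty]\;\mathbf E_0\rho_m^q.$$
We have $\mathbf E_0[\rho_{\tau_t}^p;\tau_t<\infty]\le\mathbf E_0[\rho^p;\tau_t<\infty]\to0$ as $t\to\infty$. So for some $t$, the coefficient of $\mathbf E_0\rho_m^q$ on the right is less than one when $q=p$. Since $\rho_{\tau_t}\le2t$, it remains less than one for slightly larger $q$. $\square$

*Proof of Theorem 1.1.* For $\theta<\theta_s$, both $\mu_\theta\sim\mu_0$ and $(\mathrm M_2)$ hold. For $\theta>\theta_s$, the equivalence in (i) follows from Propositions 4.3 and 5.2. The one in (ii) follows from Proposition 5.2, Lemma 5.3 and (2.4). As $(\mathrm M_\kappa)$ is closed in $\theta$, we obtain the description of $\theta_c$.

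It remains to prove the upper bound in (1.1), for which we may assume $\theta_c>\theta_s$. Bonami's inequality [Bo] states that, under $\mu_0$,
$$\|\mathcal K_rF\|_q\le\|F\|_p\quad\text{if }1<p\le q\text{ and }r^2\le\frac{p-1}{q-1}.\tag{5.1}$$
(Hypercontractivity is used to compare polymer moments in [J3].) By (2.1), $\mathcal K_r$ maps $\rho_n$ at bias $\theta$ to $\rho_n$ at bias $r\theta$. By Proposition 5.2, at bias $\theta_c$ the martingale is bounded in $L^p$ for every $p\in(1,\kappa)$. At bias $\theta_c\sqrt{p-1}$ it is therefore bounded in $L^2$, and (2.2) gives $\theta_c\sqrt{p-1}<\theta_s$. Let $p\uparrow\kappa$. $\square$

## 6. Behavior at the Critical Bias.

Under absolute continuity, $\rho_n$ is unlikely to grow unless some $Y_n$ is comparable to it. The polymer version of this principle appears in [JL2].

**Lemma 6.1.** *Suppose that $\mu_\theta\ll\mu_0$, and let $\epsilon,\delta$ be as in Lemma 3.1. For $t\ge1$, on $\{\tau_t<\infty\}$,*
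$$\mu_0\big[\tau_{4t}<\infty,\ \ Y_j\le\delta t\text{ for all }j\in(\tau_t,\tau_{4t}]\ \big|\ \mathcal G_{\tau_t}\big]\le\epsilon.$$

*Proof.* Condition on $\mathcal G_n$, on the event $\{\tau_t=n\}$. For $j>n$ let $a_j=t^{-1}A_n(j)\mathbf 1\{A_n(j)\le\delta t\}$. By Lemma 3.1, the martingale $U_m=\sum_ja_j(V_{j,m}-1)$ is bounded in $L^1$ by $\epsilon$. On the event in question, no term with $j\le\tau_{4t}$ has been removed by the truncation. So (2.5) gives $U_{\tau_{4t}}=(\rho_{\tau_{4t}}-\rho_n)/t>2$. Apply Doob's inequality. $\square$

**Lemma 6.2.** *If $\mu_\theta\ll\mu_0$ and $(\mathrm M_q)$ holds for some $q>1$, then $\mu_0[\rho^*>t]=O(t^{-q})$.*

*Proof.* Lemmas 5.1 and 6.1 give $\mu_0[\rho^*>4t]\le\epsilon\,\mu_0[\rho^*>t]+2(\delta t)^{-q}$. Take $\epsilon=4^{-q}/2$ and iterate. $\square$

Next comes a finite criterion, in the spirit of the right continuity theorem in [J3]. For $\kappa<q\le2$ and $j>L$, let
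$$F_L(j)=\mathbf E_0[Y_j\mid\mathcal G_L]=\sum_{S\subset[1,L]}\theta^{|S|}u(S\cup\{j\})X_S,\qquad\phi_L=\theta^q\sum_{j>L}\mathbf E_0F_L(j)^q.$$
The formula shows that $\phi_L$ is continuous in $\theta$ and in $u\in\ell^q$.

**Lemma 6.3.** *Let $\kappa<q\le2$. Then $\{\rho_n\}$ is bounded in $L^q(\mu_0)$ if and only if $\phi_L<1$ for some $L$. If this holds and $\theta<1$, then $\theta<\theta_c$.*

*Proof.* Splitting the first sum in (2.1) at the first element of $S$ beyond $L$ gives
$$\rho_n=\rho_L+\theta\sum_{L<j\le n}F_L(j)\,X_j\cdot(\rho_{n-j}\circ\Theta_j).$$
For $1\le q\le2$ and real $a,b$,
$$\tfrac12\big(|a+b|^q+|a-b|^q\big)\le(a^2+b^2)^{q/2}\le|a|^q+|b|^q.\tag{6.1}$$
Integrate out $X_{L+1},X_{L+2},\ldots$ in this order, using (6.1) each time. This yields $\mathbf E_0\rho_n^q\le\mathbf E_0\rho_L^q+\phi_L\,\mathbf E_0\rho_n^q$, so $\phi_L<1$ is sufficient.

Conversely, suppose that $\{\rho_n\}$ is bounded in $L^q$, so that $\rho^*\in L^q$. Since $F_L(j)=\sum_{L<i\le j}A_L(i)u_{j-i}$, Young's inequality gives, for each $K\ge0$,
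$$\|F_L\|_{\ell^q}\le\rho^*\Big(\sum_{m\ge K}u_m^q\Big)^{1/q}+K\|A_L\|_{\ell^q}.$$
By (2.5), $\|A_L\|_{\ell^q}^q\le\rho^*\sup_{j>L}Y_j^{q-1}$. This tends to zero a.s., because $\theta Y_j=|\rho_j-\rho_{j-1}|$. Thus $\|F_L\|_{\ell^q}\to0$ a.s. The case $K=0$ provides domination, so $\phi_L\to0$.

The last assertion follows from the continuity of $\phi_L$ in $\theta$. $\square$

*Proof of Theorem 1.3(i), and of (ii) except for (b)$\Rightarrow$(c).* Take $\theta=\theta_c$. For $\kappa<2$, Lemmas 5.3 and 6.3 show that
$$\mu_{\theta_c}\ll\mu_0\quad\text{implies}\quad\rho\notin L^\kappa(\mu_0).\tag{6.2}$$
For $\kappa=1$ this proves (i).

Let $1<\kappa<2$. Condition $(\mathrm M_\kappa)$ holds at $\theta_c$, so (a) implies (b) by Theorem 1.1. Under (b), Lemma 6.2 and (6.2) give the integrability statement. If (b) held with $\theta_c=\theta_s$, then $(\mathrm M_2)$ and Lemma 6.2 would contradict (6.2). So (b) implies (a). Finally, (c) implies (a) by (2.2). $\square$

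## 7. Failure of the Quenched Criterion.

We now prove that (b) implies (c). Take $\theta=\theta_c$, $r=1+\theta^2$ and $s=\kappa-1\in(0,1)$. Suppose that (b) holds and (c) fails. By Proposition 4.4, $\mathbf E\bar Z_n(r)^s\le1$ for all $n$.

Under $\mathbf Q_\theta$, the conditional mean of $\rho_N(X)$ given $\Delta$ is $\bar\rho_N=\mathbf E[r^{J_N}\mid\Delta]$. Splitting at the last joint renewal gives $\bar\rho_N\le\sum_{n=0}^N\bar Z_n(r)$, so
$$\mathbf E\bar\rho_N^{\,s}\le N+1.$$
Jensen's inequality now gives $\mathbf E_0\rho_N^\kappa\le N+1$. We show that the loss in Jensen's inequality pays for a larger exponent.

Fix $N$ and $q\in(\kappa,2]$, and let $m=\mathbf E_0\rho_N^q\ge1$. Let $\nu$ be the law of $(X_n,\Delta_n)_{n\le N}$ with density $\rho_N^{q-1}/m$ with respect to $\mathbf Q_\theta$. Put $\ell=\mathbf E_\nu\log\rho_N$. The relative entropy of $\nu$ is
$$H(\nu\mid\mathbf Q_\theta)=(q-1)\ell-\log m=H_1+H_2,$$
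where $H_1$ is the relative entropy of the $\Delta$-marginals, and $H_2$ is the $\nu$-averaged conditional relative entropy of $X$ given $\Delta$. In particular $\ell\ge0$.

Recall the entropy inequality
$$\mathbf E_\nu F\le H(\nu\mid\mu)+\log\mathbf E_\mu e^F.\tag{7.1}$$
Applied conditionally on $\Delta$, it gives $\ell\le H_2+\mathbf E_\nu\log\bar\rho_N$. Applied to the $\Delta$-marginals, it gives $s\,\mathbf E_\nu\log\bar\rho_N\le H_1+\log(N+1)$. Combining these,
$$\log m\le\log(N+1)+(q-\kappa)\ell-(2-\kappa)H_2.\tag{7.2}$$

**Lemma 7.1.** *There is $c>0$, independent of $N$ and $q$, such that $H_2\ge c(\ell-\log128)$.*

Granting the lemma, choose $q$ with $q-\kappa\le(2-\kappa)c$. Then (7.2) gives $\mathbf E_0\rho_N^q=O(N)$, and $(\mathrm M_q)$ holds by (2.4). Lemma 6.2 now contradicts (6.2), which completes the proof of Theorem 1.3(ii).

*Proof of Lemma 7.1.* Let $\delta$ correspond to $\epsilon=1/256$ in Lemma 6.1. Call a time $n\le N$ *marked* if $Y_n>\delta\rho_{n-1}/4$, and let $R$ be the number of marked times. We bound $\mathbf E_\nu R$ from below, and then show that each marked time contributes to $H_2$.

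For $i\ge0$, call $(\tau_{4^i},\tau_{4^{i+1}}]$ the $i$th *passage*. Call it *quiet* if it is completed with $Y_j\le\delta4^i$ throughout. Let $K$ be the number of passages completed by time $N$, so that $\rho_N\le4^{K+1}$. Each of these $K$ passages is quiet or contains a marked time. By Lemma 6.1, any $j$ specified passages are all quiet with $\mu_0$-probability at most $\epsilon^j$. Summing over the possible sets of quiet passages gives $\mathbf E_0[\epsilon^R;K=k]\le(2\epsilon)^k$. Hence
$$\mathbf E_0[\rho_N^3\epsilon^R]\le64\sum_{k\ge0}(128\epsilon)^k=128.$$
The $X$-marginal of $\nu$ has relative entropy $q\ell-\log m\le2\ell$ with respect to $\mu_0$. So (7.1) gives
$$(\log256)\,\mathbf E_\nu R\ge\ell-\log128.\tag{7.3}$$

Let $\beta$ be the law of a toss with bias $\theta$, and let $\beta_n$ be the $\nu$-law of $X_n$ given $\mathcal G_{n-1}$ and $\Delta_n=1$. By the chain rule and the convexity of relative entropy,
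$$H_2\ge\sum_{n=1}^N\mathbf E_\nu\Big[\nu[\Delta_n=1\mid\mathcal G_{n-1}]\;H(\beta_n\mid\beta)\Big].\tag{7.4}$$

Fix $X_1,\ldots,X_{n-1}$ such that $n$ is marked. Put $p=Y_n/\rho_{n-1}>\delta/4$, $V=\rho_{N-n}\circ\Theta_n$ and $v=\|V\|_q$, with norms taken under $\mu_0$. Let $b_\pm$ be the value of $\rho_N/\rho_{n-1}$ when $X_n=\pm1$, viewed as a function of the later tosses.

By (2.5), $b_\pm=a+p(1\pm\theta)V$ for some function $a\ge0$. Also, $b_\pm$ is a convex combination of the $V_{j,N}$ with $j\ge n$, so $\|b_\pm\|_q\le2v$. The measure $\mathbf Q_\theta[X\in\cdot\,,\Delta_n=1]$ has density $Y_n\xi_nV$ with respect to $\mu_0$ on $\mathcal G_N$. Therefore
$$\nu[\Delta_n=1,X_n=\pm1\mid\mathcal G_{n-1}]=\frac{(1\pm\theta)\,p\,w_\pm}{\|b_+\|_q^q+\|b_-\|_q^q},\qquad w_\pm=\mathbf E_0[Vb_\pm^{q-1}].$$
Since $w_+\ge p^{q-1}v^q$, we get $\nu[\Delta_n=1\mid\mathcal G_{n-1}]\ge p^2/8$.

Hölder's inequality gives $w_-\le2v^q$, and also
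$$\mathbf E_0[V^2b_+^{q-2}]\ge v^2\|b_+\|_q^{q-2}\ge v^q/2.$$
By the concavity of $z^{q-1}$,
$$w_+-w_-\ge2(q-1)\theta p\,\mathbf E_0[V^2b_+^{q-2}]\ge(\kappa-1)\theta p\,v^q.$$
So the odds of heads under $\beta_n$ exceed those under $\beta$ by the factor $w_+/w_-\ge1+(\kappa-1)\theta\delta/8$. As $\theta<1$, this bounds $H(\beta_n\mid\beta)$ below by a positive constant. Thus (7.4) gives $H_2\ge c'\,\mathbf E_\nu R$, with $c'>0$ independent of $N$ and $q$. Now use (7.3). $\square$

## 8. Singularity at the Second Moment Threshold.

*Proof of Theorem 1.4(i).* Since $u_n\ge(n+1)^{-0.525}$, we have $\theta_s<1$. Take $\theta=\theta_s$. It suffices to show that $\mathbf E_0\rho_n^3$ grows at most polynomially. Indeed, $(\mathrm M_3)$ then holds by (2.4). If $\mu_\theta\ll\mu_0$, Lemma 6.2 would give $\rho^*\in L^2$, contrary to (2.2).

We organize the third moment into stretches, as Caravenna, Sun and Zygouras [CSZ] do for planar polymers. By (2.1), $\mathbf E_0\rho_n^3$ is the sum of $\prod_{j=1}^3\theta^{|S_j|}u(S_j)$ over triples of subsets of $[1,n]$ in which each time lies in zero or two of the sets. Label each time that is used by the pair of sets containing it. Cut the increasing list of these times into maximal *stretches* of constant label. For $k$ stretches there are $3\cdot2^{k-1}$ choices of labels.

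Let stretch $i$ run from $s_i$ to $t_i$, and put $t_0=t_{-1}=0$. Summing over its interior gives the weight $R(t_i-s_i)$. Here $R(\ell)=\theta^2v_\ell$, and $\{v_\ell\}$ is the renewal sequence with inter-arrival law $\{\theta^2u_m^2\}_{m\ge1}$. Of the two sets in the label of stretch $i$, one was last used at $t_{i-1}$ and the other at $t_{i-2}$. They contribute $u_{s_i-t_{i-1}}u_{s_i-t_{i-2}}$. In the variables $y_i=t_i-t_{i-1}$, this gives
$$\mathbf E_0\rho_n^3\le1+\frac32\sum_{k\ge1}\sum_{y\le n}\Lambda^k(0,y),\qquad\Lambda(y,y')=2\sum_{d=1}^{y'}u_d\,u_{d+y}\,R(y'-d).\tag{8.1}$$

Let $a=1/20$, $\lambda=11/40$ and $\psi(y)=(y+1)^{-\lambda}$. We claim that $\Lambda\psi\le\frac{80}{81}\psi$.

Splitting at the last renewal up to time $N$ shows that $\sum_{\ell\le N}R(\ell)\le(\sum_{m>N}u_m^2)^{-1}$. By hypothesis, $u_m^2\ge u_d^2\big(\frac{d+1}{m+1}\big)^{1+a}$ for $m\ge d$. So for $d\ge1$ and real $z\ge d+1$,
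$$\sum_{\ell\le z-d-1}R(\ell)\le\Big(\sum_{m\ge\lfloor z\rfloor-1}u_m^2\Big)^{-1}\le\frac{a\,z^a}{u_d^2\,(d+1)^{1+a}}.$$
Integrating against $\lambda z^{-\lambda-1}dz$ over $[d+1,\infty)$ gives
$$\sum_{\ell\ge0}R(\ell)\psi(d+\ell)\le\frac{a\lambda}{\lambda-a}\,u_d^{-2}(d+1)^{-1-\lambda}.$$
The other hypothesis gives $u_{d+y}\le u_d\big(\frac{d+1}{d+y+1}\big)^{1/2}$. Therefore
$$\begin{aligned}\Lambda\psi(y)&\le\frac{2a\lambda}{\lambda-a}\int_0^\infty z^{-1/2-\lambda}(z+y+1)^{-1/2}\,dz\\&\le\frac{2a\lambda}{\lambda-a}\Big(\frac1{1/2-\lambda}+\frac1\lambda\Big)\psi(y)=\frac{80}{81}\,\psi(y).\end{aligned}$$
This proves the claim. Now (8.1) yields $\mathbf E_0\rho_n^3\le1+120(n+1)^\lambda$. $\square$

## 9. Absolute Continuity at the Second Moment Threshold.

Take $\theta=\theta_s<1$. Let $\sigma$ be the first positive joint renewal time of $\Delta$ and $\Delta'$, and put
$$W_n(x)=\mathbf E\Big[\prod_{k=1}^n(1+\theta x_k\Delta_k)(1+\theta x_k\Delta_k');\ \sigma=n\Big].$$
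Its mean $p_n=\mathbf E_0W_n$ equals $(1+\theta^2)\mathbf P[\sigma=n]$, which is at most $2u_n^2$. Since $\mathbf EJ=\theta_s^{-2}$, we have $\mathbf P[\sigma<\infty]=(1+\theta_s^2)^{-1}$. Hence $\sum_np_n=1$.

We may therefore sample i.i.d. words, giving $(x_1,\ldots,x_n)$ probability $2^{-n}W_n(x)$, and concatenate them to form $X$. Call this law $\widehat{\mathbf P}$, and let $\sigma_k$ be the total length of the first $k$ words. Then $Z_{\sigma_k}>0$ a.s. Splitting $Z_n^2$ at the joint renewals shows that, for $\varphi\ge0$,
$$\sum_{k\ge1}\widehat{\mathbf E}\,\varphi(\sigma_k,Z_{\sigma_k})=\sum_{n\ge1}\mathbf E_0[Z_n^2\,\varphi(n,Z_n);\ Z_n>0].\tag{9.1}$$

*Proof of Theorem 1.4(ii).* We may assume $\gamma<1$. As $\gamma>2/3$, we can choose $1-\gamma<\alpha<s<2\gamma-1$. Put $\epsilon=s/(s+\alpha)>1/2$.

Let $e_k=\widehat{\mathbf E}[Z_{\sigma_k}^{-1}\sigma_k^{-\alpha}]$. By (9.1), $\sum_ke_k=\sum_{n\ge1}u_nn^{-\alpha}<\infty$. So $e_k\le1/k$ for infinitely many $k$. Since $s<1$, we also have $\widehat{\mathbf E}\sigma_k^s\le k\sum_np_nn^s\le Ck$. By Hölder's inequality,
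$$b_k:=\widehat{\mathbf E}Z_{\sigma_k}^{-\epsilon}\le e_k^\epsilon\,(Ck)^{1-\epsilon}.$$
Thus every $b_k$ is finite, and some $b_k$ is less than one. By (2.3), $b_{k+l}\le b_kb_l$, so $\sum_k b_k<\infty$.

With $q=2-\epsilon$, Jensen's inequality and (9.1) give $\sum_n\mathbf E_0Y_n^q\le\sum_n\mathbf E_0Z_n^q<\infty$. By (2.1) and (6.1), $\{\rho_n\}$ is bounded in $L^q$. Hence $\mu_{\theta_s}\ll\mu_0$. Since $\kappa<2$, parts (i) and (ii) of Theorem 1.3 rule out $\theta_c=\theta_s$. $\square$

## 10. Examples.

The sequences below are log-convex with divergent sum, so by Kaluza's theorem they are recurrent renewal sequences.

*Proof of Theorem 1.3(iii).* The equality $\theta_c=\theta_s$ follows from (1.1). The sequence
$$c_n=(n+1)^{-1/2}\big(1+\tfrac1{80}\log(n+1)\big)^{-2}$$
has $\kappa=2$ and satisfies the hypotheses of Theorem 1.4(i). This gives a singular example.

Now let $u_n=(1-\epsilon)(3/4)^n+\epsilon c_n$, and use the notation of Section 9. As $\epsilon\to0$, we have $\theta_s^2\to7/9$ and $p_1\to1$, while $p_n\le Cc_n^2$ uniformly. Let $\eta=\log W_{\sigma_1}$. By Jensen's inequality,
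$$\widehat{\mathbf E}\eta\ge\mathbf E_0[W_1\log W_1]+\sum_{n\ge2}p_n\log p_n.$$
The sum tends to zero by dominated convergence. The variable $W_1=u_1^2\xi_1^2$ tends to a nonconstant variable of mean one. So $\widehat{\mathbf E}\eta>0$ for some small $\epsilon$, which we fix.

Separating the cases $W_n<(n+1)^{-4}$ and $W_n\ge(n+1)^{-4}$ gives
$$\widehat{\mathbf E}(\eta^-)^2\le C\sum_n\big(n^{-2}+p_n\log^2(n+1)\big)<\infty.$$
The Hsu–Robbins theorem [HR] states that for i.i.d. variables of finite variance, the probabilities that the $k$th sample mean deviates from the mean by a fixed amount are summable in $k$. Apply it to $\eta$ truncated from above at a high level. Since $Z_n^2\ge W_n$, (2.3) shows that $2\log Z_{\sigma_k}$ is at least a sum of $k$ independent copies of $\eta$. It follows that $\sum_k\widehat{\mathbf E}[1\wedge Z_{\sigma_k}^{-1}]<\infty$.

By (9.1), $\sum_n\mathbf E_0[Z_n^2\wedge Z_n]<\infty$. The same holds for $Y_n$, because $Z_n\ge Y_n$ when $X_n=1$. Split the increments of $\rho_n$ in (2.1) according to whether $Y_k\le1$. One of the resulting series converges in $L^2$, and the other converges absolutely in $L^1$. Hence $\mu_{\theta_s}\ll\mu_0$. $\square$

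**Proposition 10.1.**

(i) *For every $\gamma\in(1/2,1)$ there is a renewal sequence $u_n\asymp n^{-\gamma}$ with $\theta_s<\theta_c<1$.*

(ii) *For every $\delta>0$ there is a renewal sequence $u_n\asymp n^{-1}\log^\delta(n+1)$ with $0<\theta_c<1$.*

By (i), Questions 1 and 3 have negative answers for every exponent $\gamma\in(1/2,1)$. By (ii), Theorem 1.3(i) is not vacuous, and the hypothesis of Theorem B(iii) cannot be relaxed by any power of $\log n$.

*Proof.* (i) Take $\theta=1/2$, and choose $\lambda$ with
$$\max\big(2^{\gamma-1},\|\xi_1\|_2^{-1}\big)<\lambda<\|\xi_1\|_{1/\gamma}^{-1}.$$
Choose $q\in(1/\gamma,2)$ with $\lambda\|\xi_1\|_q<1$, and let $u_n=(1-\epsilon)\lambda^n+\epsilon(n+1)^{-\gamma}$.

At $\epsilon=0$ we have $F_L(j)=\lambda^j\xi_1\cdots\xi_L$, so $\phi_L<1$ for some $L$. This persists for small $\epsilon$, and Lemma 6.3 gives $\theta_c>1/2$. For small $\epsilon$ we also have $\theta_s<1/2$, because $\lambda^2(1+\theta^2)>1$, and $u_1>2^{\gamma-1}$. The last inequality makes $(\mathrm M_\kappa)$ fail at bias $1$, so $\theta_c<1$.

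(ii) Let $b(x)=\Gamma(1+\delta)^{-1}\int_0^1e^{-xy}\log^\delta(1/y)\,dy$, and $u_n=b(n/M)$ with $M\ge1$. This sequence has the required order. Splitting at the last renewal gives, for $n\ge1$,
$$\mathbf P[T>n]\le(1-u_1)\wedge\Big(\sum_{k\le n}b(k)\Big)^{-1}.$$
The sum is of order $\log^{1+\delta}n$. So $\mathbf E\log T\to0$ as $M\to\infty$, by dominated convergence. For every $\alpha>1$, Gibbs' inequality gives $-\mathbf E\log f_T\le\alpha\,\mathbf E\log T+\log\zeta(\alpha)$. Hence $\mathbf E\log f_T\to0$ as well.

Take $\theta=1/2$. At the $k$th renewal time, $\rho_n$ is at least the contribution of the true renewal path. Under $\mathbf Q_\theta$, the logarithm of this contribution is a random walk in $k$ with drift $\mathbf E\log f_T+\mathbf E_0[\xi_1\log\xi_1]$. The drift is positive for large $M$. Then $\rho^*=\infty$ $\mu_\theta$-a.s., so $\theta_c\le1/2$. Theorem A gives $\theta_c>0$. $\square$

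## 11. Concluding Remarks.

- For $1<\kappa<2$, the critical bias can be bounded from either side, to any accuracy, by calculations involving finitely many tosses. If $\theta>\theta_c$, then some $\mathbf E_0Z_n^\kappa$ exceeds one. If $\theta<\theta_c$, then Lemma 6.2 at a slightly larger bias, together with (5.1), shows that $\{\rho_n\}$ is bounded in $L^q$ for some $q\in(\kappa,2]$. So some $\phi_L$ is less than one.

- For $1/2<\gamma\le0.525$, Theorem 1.4(i) and Proposition 10.1(i) show that the exponent $\gamma$ alone does not determine the behavior at $\theta_c$.

**Some unsolved problems.**

1. For $u_n=(n+1)^{-\gamma}$ with $0.525<\gamma\le2/3$, we have not determined which alternative in Theorem 1.3(ii) holds. Is there a single exponent at which the behavior changes?
2. For $\kappa=2$ we have examples of both behaviors at the one point $\theta=\theta_s$, but no criterion. Is absolute continuity there equivalent to $\sum_n\mathbf E_0[Z_n^2\wedge Z_n]<\infty$?
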